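\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\scr}{\mathscr}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Bounded Degree Detachments]{Bounded Degree Detachments of Complete Hypergraphs: Harmonious Coloring Consequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $k$-uniform hypergraph $H$ is a \textit{detachment} of $K_n^k$ if its vertices can be colored with $n$ colors so that the edges correspond bijectively to the $k$-sets of colors. We prove that for large hypergraphs of bounded degree the natural divisibility conditions suffice, provided that the relevant divisors are not determined by rarely occurring degrees. The hypergraph may be connected, and even an expander.

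As a consequence, every $k$-uniform hypergraph with $m$ edges and maximum degree $\Delta$ has harmonious chromatic number at most $\sqrt[k]{k!\,m}+c(k,\Delta)$. This proves a conjecture of Bosek, Czerwi\'nski, Grytczuk and Rz\k{a}\.zewski. We also determine exactly the harmonious chromatic number of every large regular graph of fixed degree.
\end{abstract}

\maketitle

\section{Introduction}
Color the vertices of a hypergraph $H$ and merge each color class into one vertex. The result is an \textit{amalgamation} of $H$, and $H$ is a \textit{detachment} of the result. The coloring is \textit{harmonious} if no edge repeats a color and no two edges receive the same set of colors. The least number of colors in such a coloring is the \textit{harmonious chromatic number} $h(H)$. If $H$ is $k$-uniform with $m$ edges, then $\binom{h(H)}k\geq m$, so $h(H)\geq\sqrt[k]{k!\,m}$.

Edwards \cite{Ed97} showed that this bound is asymptotically correct for graphs of bounded degree. He later asked which graphs are detachments of $K_n$, and answered the question for certain classes, such as large planar triangle-free graphs of bounded degree \cite{Ed05}. D\k{e}bski, Lonc and Rz\k{a}\.zewski \cite{DLR} obtained asymptotic results for hypergraphs that break into small pieces when few vertices are removed. Czerwi\'nski \cite{Cz} recently obtained an asymptotic result for the duals of regular graphs. For all hypergraphs of bounded degree, Bosek, Czerwi\'nski, Grytczuk and Rz\k{a}\.zewski \cite{BCGR} showed that the bound is correct up to a constant factor. They conjectured that it is correct up to an additive constant:
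\[
h(H)\leq\sqrt[k]{k!\,m}+c(k,\Delta).
\]
To our knowledge this was open even for $k=2$. We prove it for every $k$, as a consequence of an exact detachment theorem (Theorem \ref{main}).

Two special cases of that theorem are well known. If $H$ consists of disjoint copies of a fixed hypergraph, it is the existence of designs, due to Wilson \cite{Wi75} for graphs and to Keevash \cite{Ke} and Glock, K\"uhn, Lo and Osthus \cite{GKLO} for hypergraphs. If $H$ is a tight cycle, it is the conjecture of Chung, Diaconis and Graham on universal cycles, proved by Glock, Joos, K\"uhn and Osthus \cite{GJKO}. We use the existence of designs and do not give a new proof of it.

Part of our proof resembles the method by which Bahmanian \cite{Ba}, following Hilton and Nash-Williams, factorizes complete hypergraphs. One begins with everything amalgamated and detaches in stages. At each stage a rounding lemma ensures that every future edge keeps its fair share of the multiplicity that is still amalgamated. In our problem all edges at a vertex of $H$ must move together, so the constraints do not form two laminar families, and the lemma of Nash-Williams used in \cite{Ba} does not apply. We round with a matching theorem of Ehard, Glock and Joos \cite{EGJ}; a related iteration appears in \cite{EJ}. This rounding is only approximate. To remove the error, we prepare vertices of $H$ whose colors can be changed at the very end, and show that these changes can imitate a free choice of cliques. That allows us to use the absorbers of Delcourt and Postle \cite{DP}, although $H$ need not have any small component.

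Section \ref{notation} fixes terminology and Section \ref{statement} states the theorem. The coloring results are deduced in Section \ref{cons}, and the theorem is proved in Section \ref{proof}. Section \ref{algo} comments on computation.

\section{Notation and More Precise Definitions}\label{notation}
A \textit{$k$-graph} is a family of $k$-sets, and $|H|$ is its number of edges. We write $[n]=\{1,\ldots,n\}$, and $K_n^k=\binom{[n]}k$. A \textit{$q$-clique} is a $k$-graph of the form $\binom Qk$ with $|Q|=q$. The \textit{degree} $d_H(S)$ is the number of edges containing the set $S$. \textit{Maximum degree} always refers to single vertices. Two vertices are \textit{neighbors} if they share an edge, and distance is measured accordingly. The \textit{link} of $v$ is the $(k-1)$-graph $\{e\setminus\{v\}:v\in e\in H\}$. For a vertex $a$ outside a $(k-1)$-graph $K$, put $a*K=\{\{a\}\cup f:f\in K\}$. Sums and differences of hypergraphs count multiplicities.

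Let $G$ be a $k$-graph on $[n]$. We call $H$ a \textit{detachment} of $G$ if some coloring $\Psi:V(H)\to[n]$ maps the edges of $H$ bijectively onto those of $G$. Thus $h(H)\leq n$ if and only if $H$ is a detachment of some $k$-graph on $[n]$.

\begin{example}
Coloring the vertices of a $10$-cycle $1,2,3,4,5,1,3,5,2,4$ in order shows that it is a detachment of $K_5$.
\end{example}

A \textit{common neighbor} in $G$ of some $(k-1)$-sets is a color that extends each of them to an edge. We say $G$ is \textit{$\theta$-bounded} if every $(k-1)$-set has degree at most $\theta n$. Given a partial coloring, a set of edges of $H$ is \textit{$\theta$-spread} if, for every $S\subseteq[n]$ with $0\leq|S|<k$, at most $\theta n^{k-|S|}$ of these edges carry all the colors in $S$. We write $x=y\pm z$ for $|x-y|\leq z$.

\section{Statement of the Main Theorem}\label{statement}
For $1\leq i<k$, let $g_i=g_i(H)$ be the greatest common divisor of the degrees of the $i$-subsets of $V(H)$.

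\begin{theorem}\label{main}
For all $k\geq2$ and $\Delta\geq1$ there are $C$ and $n_0$ such that the following holds for $n\geq n_0$. Let $G$ be a $k$-graph on $[n]$ and let $H$ be a $k$-graph of maximum degree at most $\Delta$, with $|H|=|G|$. Suppose that
\begin{itemize}
\item[\textup{(A1)}] every $(k-1)$-subset of $[n]$ has degree at least $n-n/\log n$ in $G$;
\item[\textup{(A2)}] for $1\leq i<k$, the positive integers that are the degree of at least $Cn^i$ $i$-subsets of $V(H)$ have greatest common divisor $g_i$.
\end{itemize}
Then $H$ is a detachment of $G$ if and only if $g_i\mid d_G(S)$ for all $1\leq i<k$ and all $i$-sets $S\subseteq[n]$.
\end{theorem}

The number of $i$-sets of positive degree in $H$ has order $n^k$, so (A2) disregards only very rare degrees. It cannot be omitted: a path with $\binom n2$ edges has $g_1=1$, but $K_n$ has no Euler trail for even $n\geq4$.

\section{Harmonious Coloring Consequences}\label{cons}
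\subsection{Hypergraphs of bounded degree}
\begin{theorem}\label{harm}
For all $k\geq2$ and $\Delta\geq1$ there is $c$ such that every $k$-graph $H$ with $m$ edges and maximum degree at most $\Delta$ satisfies $h(H)\leq\sqrt[k]{k!\,m}+c$.
\end{theorem}
\begin{proof}
By enlarging $c$ we may assume that $m$ is large. Let $n$ be least with $\binom nk\geq m+Cn^{k-1}$. Then $n\leq\sqrt[k]{k!\,m}+O(1)$. Add to $H$ exactly $\binom nk-m$ disjoint edges on new vertices. For each $1\leq i<k$, at least $Cn^i$ sets of size $i$ now have degree $1$, so (A2) holds with $g_i=1$. By Theorem \ref{main}, the enlarged hypergraph is a detachment of $K_n^k$.
\end{proof}

\subsection{Regular graphs and hypergraphs}
\begin{theorem}
Fix a nonempty $(k-1)$-graph $L$. Let $n$ be large, and let $H$ be a $k$-graph with $\binom nk$ edges all of whose links are isomorphic to $L$. Then $H$ is a detachment of $K_n^k$ if and only if $g_i\mid\binom{n-i}{k-i}$ for $1\leq i<k$. In particular, for fixed $d$ and large $n$, a $d$-regular graph with $\binom n2$ edges is a detachment of $K_n$ if and only if $d\mid n-1$.
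\end{theorem}
\begin{proof}
Every positive degree that occurs at all occurs $\Omega(n^k)$ times, so (A2) holds.
\end{proof}

\begin{theorem}\label{reg}
Fix $d\geq2$, and let $H$ be a $d$-regular graph of sufficiently large order $\nu$. Let $n$ be least such that $s:=n\lfloor(n-1)/d\rfloor-\nu\geq0$. Then $h(H)=n+1$ if $d\mid n-1$ and $1\leq s\leq d$, and $h(H)=n$ otherwise.
\end{theorem}
\begin{proof}
With $n'$ colors, a color class has at most $\lfloor(n'-1)/d\rfloor$ vertices. Hence $h(H)\geq n$. If $n$ colors suffice and $d\mid n-1$, the unused pairs form a graph with degree sum $sd$ and all degrees divisible by $d$. This is impossible for $1\leq s\leq d$.

Let $n'$ be the claimed value, and write $\nu=\sum_{x\in[n']}a_x$ with the $a_x$ as equal as possible. The integers $n'-1-da_x$ are nonnegative, have even sum, and are bounded because $n$ is minimal. Either all of them are positive, or exactly $s$ of them equal $d$ and the rest vanish, with $s=0$ or $s>d$. In both cases they are the degrees of a graph; in the first case this follows from the Erd\H os--Gallai criterion. Apply Theorem \ref{main} with $G$ the complement of this graph.
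\end{proof}

\section{Proof of the Main Theorem}\label{proof}
Suppose that a coloring $\Psi$ repeats no color within an edge. The degree of an $i$-set $S$ in the image $\Psi(H)$, counted with multiplicity, is the sum of $d_H(I)$ over the $i$-sets $I$ with $\Psi(I)=S$. So
\begin{equation}\label{nec}
g_i\mid d_{\Psi(H)}(S).
\end{equation}
This proves necessity.

For sufficiency, discard the isolated vertices of $H$ and put
\[
r=k-1,\qquad\eps=1/\log n,\qquad\sigma=\exp(-\sqrt{\log n}).
\]
Implicit constants depend only on $k$ and $\Delta$. After collecting lemmas in \ref{tools}, we build devices for changing colors in \ref{devices} and install them in \ref{install}. In \ref{step} and \ref{total} we color all of $H$ except for a family of small balls. These are colored in \ref{patches}, and the devices finish the detachment in \ref{finish}.

\subsection{Preliminary lemmas}\label{tools}
We quote four results.

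\begin{lemma}[Glock, K\"uhn, Lo and Osthus \cite{GKLO}]\label{design}
For every nonempty $r$-graph $L$ there are infinitely many $m$ such that $K_m^r$ decomposes into copies of $L$.
\end{lemma}

\begin{lemma}[Delcourt and Postle \cite{DP}]\label{omni}
For $q>k$ there are $C',\delta>0$ with the following property. Let $G$ be a $k$-graph on $[n]$ in which every $r$-set has degree at least $(1-\delta)n$. Let $X\subseteq G$ be $\theta$-bounded, where $n^{-1/k}\log n\leq\theta\leq1/C'$. Then there are a $C'\theta$-bounded $A\subseteq G\setminus X$ and a family $\scr Q$ of $q$-cliques in $X\cup A$, with each edge in at most $C'$ of them, such that the following holds. If $U\subseteq X$ and $\binom{q-i}{k-i}\mid d_U(S)$ for all $0\leq i<k$ and all $i$-sets $S$, then $U\cup A$ decomposes into members of $\scr Q$.
\end{lemma}

\begin{lemma}[Montgomery \cite{Mo}]\label{robust}
For large $h$ there is a bipartite graph of maximum degree at most $100$ with classes $B_0$ and $B_1\cup B_2$, where $B_1\cap B_2=\varnothing$, $|B_0|=3h$ and $|B_1|=|B_2|=2h$, such that $B_0$ can be matched onto $B_1\cup B'$ for every $h$-set $B'\subseteq B_2$.
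\end{lemma}

\begin{lemma}[Ehard, Glock and Joos \cite{EGJ}]\label{egj}
Let $b\geq2$, $0<\delta<1$, $\gamma=\delta/(50b^2)$, and let $D$ be large. Let $J$ be a $b$-graph with vertex degrees at most $D$, pair degrees at most $D^{1-\delta}$, and at most $\exp(D^{\gamma^2})$ edges. Given at most $\exp(D^{\gamma^2})$ nonnegative weight functions $\tau$ on its edges, each with $\tau(J)\geq D^{1+\delta}\max\tau$, there is a matching whose weight is $(1\pm D^{-\gamma})\tau(J)/D$ for each $\tau$.
\end{lemma}

Our rounding lemma concerns a set of \textit{tasks}. Each task has a probability distribution on its \textit{options}, and each option uses a set of \textit{resources}. A \textit{test} gives each option of each task a value in $[0,1]$.

\begin{lemma}\label{round}
For fixed $b$ there is $0<c<1/2$ such that the following holds for large $n$ and $0\leq\eta\leq1$. Suppose that there are at most $n^b$ tasks, resources and tests, that each option uses at most $b$ resources, and that
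\begin{itemize}
\item[\textup{(i)}] the expected number of tasks using any given resource is at most $1+\eta$;
\item[\textup{(ii)}] any given task uses any given resource with probability at most $n^{-1/2}$;
\item[\textup{(iii)}] the expected number of tasks using any two given resources is at most $n^{-1/2}$.
\end{itemize}
Then we can choose an option for every task, and declare some tasks \emph{failed}, so that the other tasks use disjoint sets of resources. Moreover, a test with expected total $\mu$ has total $\mu\pm\xi$, of which the failed tasks contribute at most $\xi$, where $\xi=O(\eta+n^{-c})\mu+n^{1/4}$.
\end{lemma}
\begin{proof}
Add $\lceil n^{1/5}\rceil$ tasks that use no resources and have value $1$ in every test. For each test $\tau$ add the test $\bar\tau$ which replaces each value by its mean over the options of that task.

Sample $n^2$ options independently for each task. Each sample gives an edge of an auxiliary $(b+2)$-graph, consisting of the task, the resources used, and private vertices. By the Chernoff bound we may assume that vertex degrees are at most $D=(1+\eta+n^{-1/2})n^2$, that pair degrees are at most $2n^{3/2}$, and that a test whose expected total is now $\mu'$ has weight $(1\pm n^{-1/2})n^2\mu'$. As $\mu'\geq n^{1/5}$, Lemma \ref{egj} applies with $\delta=1/20$. It gives a matching of weight $(1\pm O(\eta+n^{-c}))\mu'$ in every test.

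Declare the unmatched tasks failed. Their total in $\bar\tau$ is $O(\eta+n^{-c})\mu'$. Choose their options independently at random. By the Chernoff bound, their total in each $\tau$ is at most twice their total in $\bar\tau$, plus $n^{1/5}$.
\end{proof}

\begin{lemma}\label{greedy}
For fixed $k$ and $D$ there is $c>0$ with the following property. Let $F$ be a partially colored, $\theta$-spread $k$-graph of maximum degree at most $D$, with no edge fully colored. Suppose that the colored neighbors of each uncolored vertex have distinct colors. Let $J$ be a $k$-graph on $[n]$ in which any at most $D$ $r$-sets have at least $\omega n$ common neighbors. If $1/n\leq\theta\leq c\omega^k$, then the coloring extends to one that maps $F$ injectively into $J$, and under which $F$ is $\theta/(c\omega^k)$-spread.
\end{lemma}
\begin{proof}
Put $a=2^{k+3}kD$ and $\lambda_j=\theta(a/\omega)^jn^{k-j}$. We color one vertex at a time. We preserve the condition on neighbors, and the condition that each $j$-set of colors, $j<k$, is carried by at most $\lambda_j$ edges.

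For the next vertex $v$, at least $\omega n$ colors send all edges completed by $v$ into $J$. Exclude the $O(1)$ colors within distance two of $v$, and the at most $D\lambda_{k-1}$ colors that would repeat an edge of $J$. For each edge at $v$ and each $j$-set $S$ of its colors with $j\leq k-2$, exclude also every $x$ such that $S\cup\{x\}$ is carried by more than $\lambda_{j+1}-D\geq\lambda_{j+1}/2$ edges. There are at most $2k\lambda_j/\lambda_{j+1}$ such $x$ for each $S$, and at most $\omega n/4$ altogether. For small $c$, a color remains.
\end{proof}

An \textit{$i$-octahedron} is given by $i$ disjoint pairs $(a_j,b_j)$ in $[n]$. It is the function on $i$-sets that equals $(-1)^t$ on a set containing one member of each pair, $t$ of them $b$'s, and vanishes elsewhere. Call it \textit{short} if all $|a_j-b_j|<2i$. The next lemma is a form of a result of Graver and Jurkat \cite{GJ}.

\begin{lemma}\label{oct}
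Let $y:\binom{[n]}i\to\mathbb Z/m\mathbb Z$ satisfy $\sum_{S\supseteq T}y(S)=0$ whenever $|T|<i$. Then $y$ is an integer combination of short $i$-octahedra.
\end{lemma}
\begin{proof}
Use induction on $i$ and $n$, the case $i=0$ being trivial. If $n<2i$, inclusion--exclusion over the subsets of $[n]\setminus S$ gives $y(S)=0$. Otherwise write $S\mapsto y(S\cup\{n\})$ as a combination of short $(i-1)$-octahedra in $[n-1]$. Extend each by the pair $(n,b)$, where $b<n$ is its largest unused element. Subtracting the resulting combination from $y$ leaves a function on $\binom{[n-1]}i$ that satisfies the hypothesis.
\end{proof}

\subsection{Construction of the devices}\label{devices}
There are boundedly many possible links, so some $L$ is the link of $\Omega(n^k)$ vertices of $H$. In this subsection we add isolated vertices to links so that each has at least $k$ vertices. By Lemma \ref{design}, fix $q>|V(L)|$ such that $K_{q-1}^r$ decomposes into copies of $L$. Counting the edges at an $(i-1)$-set in this decomposition gives
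\begin{equation}\label{qdiv}
g_i\ \Big|\ \binom{q-i}{k-i}\qquad(1\leq i<k).
\end{equation}
Put $N=\prod_{i=0}^{k-1}\binom{q-i}{k-i}$.

A \textit{switch} consists of a copy $K$ of a link, on a set $W$ of abstract vertices, and a list of \textit{apexes} outside $W$. When set to the apex $a$, it \textit{covers} $a*K$. It models a vertex of $H$ whose neighbors are colored but whose own color is still open. Since $H$ may also have edges among these neighbors, we must keep the \textit{shell} $\binom Wk$ free. A \textit{device} is a collection of switches together with some permitted settings, called \textit{states}.

We separate shells by polynomial decompositions, a tool familiar from design theory (see \cite{GKLO,Ke}). Given $K$ on $W$, let $\mathbb A$ be a product of finite fields, each of order at least $|W|$, with $N\mid|\mathbb A|$. Choose $t_w\in\mathbb A$ for $w\in W$ with invertible differences. Identify $w$ with $(w,0)\in W\times\mathbb A$; the other elements of $W\times\mathbb A$ are new vertices. Each polynomial $\pi$ over $\mathbb A$ gives a copy of $K$ on $\{(w,\pi(t_w)):w\in W\}$. Let $\scr A(K)$ consist of the copies with $\pi$ monic of degree $r$. Let $\scr B(K)$ consist of those with $\pi\neq0$ of degree less than $r$, and let $Z(K)$ be their union. Interpolation gives the following facts.
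\begin{itemize}
\item $\scr B(K)$ decomposes $Z(K)$, and $\scr A(K)$ decomposes $K+Z(K)$, which is the complete blow-up of $K$. Every edge of $Z(K)$ contains a new vertex.
\item Two members of $\scr A(K)\cup\scr B(K)\cup\{K\}$ share at most $r$ vertices.
\item If $|S|<r$, then $d_{Z(K)}(S)\equiv-d_K(S)\pmod N$.
\end{itemize}

\begin{lemma}\label{replace}
Given a switch $K$ on $W$ with apexes $a_1,\ldots,a_d$, there is a device with $d$ states, made of copies of $K$, which in state $i$ covers $a_i*K+Y_K$, where $Y_K$ is a fixed $k$-graph. The shells of the device and $Y_K$ are pairwise edge-disjoint. Each of their edges contains a new vertex, and its old vertices lie in some $W\cup\{a_j\}$.
\end{lemma}
\begin{proof}
In state $i$ set all members of $\scr A(K)$ to $a_i$. If $d=2$, set all members of $\scr B(K)$ to the other apex. Then $Y_K=a_1*Z(K)+a_2*Z(K)$, and the facts above give the conclusion.

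For general $d$, take for each $j<d$ and each member of $\scr B(K)$ a switch with apexes $a_j,a_{j+1}$. In state $i$ set it to $a_j$ if $j<i$, and to $a_{j+1}$ otherwise. Together with $\scr A(K)$ these cover $a_i*K+\sum_ja_j*Z(K)$. Now replace each of these two-apex switches as in the case $d=2$, with its own new vertices.
\end{proof}

To \textit{set a $(q-1)$-set $S$ to $a$} means to set to $a$ all switches in a fixed $L$-decomposition of $\binom Sr$. We use three devices.

\smallskip
\textit{Transporters.} Let $Q=\{a_1,\ldots,a_q\}$ and $P=\{b_1,\ldots,b_q\}$ be disjoint, and put
\[
S_j(Q)=\{b_1,\ldots,b_{j-1},a_{j+1},\ldots,a_q\}.
\]
In one state set every $S_j(Q)$ to $a_j$; in the other set every $S_j(Q)$ to $b_j$. Both states cover once each $k$-set $\{b_i:i\in I\}\cup\{a_j:j\in J\}$ with $I,J\neq\varnothing$ and $\max I<\min J$. In addition, the first covers exactly $\binom Qk$ and the second covers exactly $\binom Pk$.

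\smallskip
\textit{Selectors.} Let $Q_1,\ldots,Q_d$ be disjoint $q$-sets, $d\leq100$, and let $P=\{b_1,\ldots,b_q\}$ be new. For $j\in[q]$, form $W_j$ from $Q_1\cup\dots\cup Q_d\cup\{b_1,\ldots,b_{j-1}\}$ by adding new vertices until $\binom{W_j}r$ decomposes into copies of $K_{q-1}^r$ (Lemma \ref{design}). By permuting $W_j$, obtain for each $i$ such a decomposition $\scr D_{ij}$ having $S_j(Q_i)$ as a block. Take also $d-1$ new apexes for each $j$.

In state $i$, set the blocks of $\scr D_{ij}$ to $b_j$, except that $S_j(Q_i)$ is set to the $j$th vertex of $Q_i$. Set each of the other $d-1$ decompositions to a different one of the new apexes. Without the exceptions, every state would cover the same $k$-graph, which has no repeated edges and contains $\binom Pk$. By the calculation for transporters, the exceptions add $\binom{Q_i}k-\binom Pk$. So state $i$ covers $\binom{Q_i}k$ and a fixed $k$-graph, each of whose edges contains a new vertex.

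\smallskip
\textit{Adjusters.} These play the role of the degree shifters in \cite{GKLO}. Let $1\leq i<k$, let $O$ be an $i$-octahedron with pairs $(a_j,b_j)$, and let $L'$ be a link containing an $(i-1)$-set $I$ of degree $d$. For each $x\in\prod_{j=2}^i\{a_j,b_j\}$, take a copy $K_x$ of $L'$ in which $I$, in a fixed order, is placed on $x$. The other vertices of $L'$ are placed on new vertices, in the same way for all $x$. Form the families $\scr B(K_x)$, each with its own further new vertices.

In one state, set $\scr B(K_x)$ to $a_1$ if $x$ contains an even number of $b$'s, and to $b_1$ otherwise. In the other state, do the opposite. Each state covers half of the \textit{variable edges} $\sum_x\bigl(a_1*Z(K_x)+b_1*Z(K_x)\bigr)$.

Changing state affects only the degrees of sets containing exactly one of $a_1,b_1$. For $|S|\leq i-1$, the signed sum of the $d_{K_x}(S)$ vanishes unless $S$ meets each of the last $i-1$ pairs. By the third fact above, we have:
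\begin{equation}\label{adjust}
\parbox{0.84\textwidth}{modulo $N$, changing state adds $dO$ or $-dO$ to the degrees of $i$-sets, and preserves the degrees of smaller sets.}
\end{equation}

From now on, every switch in these three devices is replaced as in Lemma \ref{replace}. The devices still have bounded size.

\subsection{Installation of the devices}\label{install}
Choose $X_0\subseteq G$ by keeping each edge with probability $\eps$. By the Chernoff bound we may assume that $X_0$ is $2\eps$-bounded, and that any at most $\Delta$ $r$-sets have at least $\eps^\Delta n/2$ common neighbors in $X_0$.

For each $i$ and each degree $d$ counted in (A2), choose a link $L'$ that has an $(i-1)$-set of degree $d$ and occurs at $\Omega(Cn^i)$ vertices. Take $N$ adjusters for this link and each short $i$-octahedron. All these adjusters are vertex-disjoint, and the $2i$ vertices representing the octahedron are precolored accordingly. Their shells and the edges they can cover form a $k$-graph of bounded degree. Each edge contains an uncolored vertex, and at most one member of each precolored pair, so this $k$-graph is $O(1/n)$-spread. Lemma \ref{greedy} maps it injectively into $G\setminus X_0$. Let $X_1$ be the image of the variable edges, and put $X=X_0\cup X_1$.

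Delete the rest of this image from $G$ and apply Lemma \ref{omni} to $X$, obtaining $A$ and $\scr Q$. Each $j$-set with $j<k$ lies in $O(\eps n^{k-j})$ members of $\scr Q$. Taking $U=\varnothing$ shows that $\binom qk$ divides $|A|$. So we can choose a positive integer $M=O(\eps n^k)$ with
\begin{equation}\label{count}
M\binom qk\equiv|A|\pmod N,\qquad
E:=|X_0|+\frac{|X_1|}2+|A|-M\binom qk=\sigma n^k+O(1).
\end{equation}

Apply Lemma \ref{robust} with $h=M+|\scr Q|$. Identify $\scr Q$ with a subset of $B_2$, and fix $B_3\subseteq B_2\setminus\scr Q$ of size $h-M$. Take disjoint abstract $q$-sets $P_y$ for $y\in B_1\cup B_2$. For each vertex of $B_0$, take a selector on the sets $P_y$ of its neighbors. For each $Q\in\scr Q$, take a transporter between $P_Q$ and a new $q$-set precolored by the vertices of $Q$.

Given $\scr Q'\subseteq\scr Q$ of size $M$, set the selectors according to a matching of $B_0$ onto $B_1\cup B_3\cup\scr Q'$. Let the transporter of $Q$ cover $Q$ if $Q\in\scr Q'$, and cover the clique on $P_Q$ otherwise. The result covers $\sum\scr Q'$ and a $k$-graph independent of $\scr Q'$.

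Apart from the precolored cliques, the shells and coverable edges of these devices form an $O(\eps)$-spread $k$-graph of bounded degree. Each uncolored vertex has colored neighbors in at most one precolored clique. Use Lemma \ref{greedy} to map this $k$-graph injectively into the part of $G$ not yet used.

Assign to every switch a vertex of $H$ with the appropriate link, called its \textit{pivot}, so that pivots are at mutual distance at least $10$. This can be done greedily. The adjusters for $i$-sets need $O(n^i)$ pivots; we treat them first, in order of increasing $i$, taking $C$ large. The other devices need $O(\eps n^k)$ pivots with link $L$. Color the neighbors of each pivot as its switch prescribes. A choice of states then colors the pivots.

A \textit{device edge} is an edge of $H$ that contains a pivot or lies in the neighborhood of one. We have obtained an $O(\eps)$-bounded $Y\subseteq G\setminus(X\cup A)$ with these properties.
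\begin{itemize}
\item[(B1)] For every choice of states, the image of the device edges is the sum of $Y$, a half of $X_1$ determined by the adjusters, and an integer combination of $q$-cliques whose coefficients sum to $M$.
\item[(B2)] For any $M$ members of $\scr Q$, the selectors and transporters can be set so that this combination is their sum.
\end{itemize}
Here $Y$ is the image of the fixed parts of the devices, the cliques on $P_y$ for $y\in B_1\cup B_3\cup\scr Q$, and those shell edges that correspond to edges of $H$. Put $G'=G\setminus(X\cup A\cup Y)$. The complement of $G'$ is $O(\eps)$-bounded. By (B1) and \eqref{count}, exactly $|G'|+E$ edges of $H$ are not device edges.

\subsection{Relations between $\chi_i$ and $\chi_{i-1}$}\label{step}
For the moment we ignore the colors assigned in \ref{install}. Choose $\Omega(n^k)$ vertices with link $L$ at mutual distance at least $10$. The balls of radius $3$ around these \textit{centers} are called \textit{patches}. Partition the vertices outside the patches into $V_1,\ldots,V_t$, with $t=O(1)$, so that vertices in the same class are at distance more than $50$. An edge $e$ has \textit{label} $\ell(e)=t+1$ if it meets a patch. Otherwise $\ell(e)$ is the largest $i$ for which $e$ meets $V_i$. Let $H_\ell$ be the set of edges with label $\ell$. Put
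\[
p_0=\eps^{1/(2k\Delta)},\qquad p_\ell=|H_\ell|\Big/\binom nk+\eps\quad(1\leq\ell\leq t),\qquad p_{t+1}=1-\sum_{\ell=0}^tp_\ell.
\]
Then $p_{t+1}=|H_{t+1}|/\binom nk+o(1)=\Omega(1)$. Split $G'$ into $G_0,\ldots,G_{t+1}$ by placing each edge independently with these probabilities. By the Chernoff bound we may assume that
\begin{equation}\label{typ}
\bigl|\{x:S_j\cup\{x\}\in G_{\ell_j}\text{ for all }j\}\bigr|=(1\pm O(\eps))\,n\prod_jp_{\ell_j}
\end{equation}
for any boundedly many distinct $r$-sets $S_j$ and any labels $\ell_j$.

Call a partial coloring \textit{consistent} if vertices at distance one or two never share a color, and every fully colored edge $e$ is mapped into $G_{\ell(e)}$. We construct consistent colorings $\chi_i$ of $V_1\cup\dots\cup V_i$, each extending the previous one. The uncolored vertices may be thought of as still amalgamated. Some vertices will be declared \textit{failed}; initially these are the pivots. A set is \textit{spoiled} if it is within distance $20$ of a failed vertex.

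A set $T$ is \textit{small} if $1\leq|T|\leq k$ and $T$ lies in the closed neighborhood of a vertex. For such $T$ and $\phi:T\to[n]$, define its \textit{share} by
\[
w_i(T,\phi)=n^{-u}\prod_e p_{\ell(e)}^{-1}
\]
if $\chi_i\cup\phi$ is a consistent partial coloring, and by $w_i(T,\phi)=0$ otherwise. Here $u$ is the number of vertices of $T$ not colored by $\chi_i$, and $e$ ranges over the edges fully colored by $\chi_i\cup\phi$ but not by $\chi_i$. If $u=0$, the share is just the indicator that $\chi_i$ agrees with $\phi$. For a family $\scr T$ of small sets, with bounded multiplicities, and a set $S$ of at most $2k$ colors, put
\[
W_i(\scr T,S)=\sum_{T\in\scr T}\ \sum_{\phi:T\to S}w_i(T,\phi).
\]

Given $\chi_{i-1}$, let each $v\in V_i$ choose uniformly among the colors that keep it consistent. If $v$ completes $j$ edges, there are $(1\pm O(\eps))np_i^j$ such colors, by \eqref{typ}. We claim that
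\begin{equation}\label{mart}
\mathbb E\,w_i(T,\phi)=(1\pm O(\eps))\,w_{i-1}(T,\phi).
\end{equation}
A zero share stays zero. A positive share is affected by at most one $v\in V_i$. If $v\in T$, then $v$ chooses $\phi(v)$ with probability $(1\pm O(\eps))/(np_i^j)$, and the share is then multiplied by $np_i^j$. If $v\notin T$, let $P$ be the product of $p_{\ell(e)}$ over the edges that enter the definition at this stage. Since $\chi_{i-1}\cup\phi$ is injective on the neighbors of $v$, \eqref{typ} shows that consistency survives with probability $(1\pm O(\eps))P$, and the share is then divided by $P$. This proves \eqref{mart}.

We obtain $\chi_i$ from Lemma \ref{round}, with $\eta=O(\eps)$. The tasks are the vertices of $V_i$, and a color uses the images of the edges it completes. The hypotheses are checked in \ref{total}. Each small set is within distance $20$ of at most one task, so after scaling, the contribution to $W_i(\scr T,S)$ of the sets near each task is a test. The remaining shares do not change. Shares are at most $n^{-u}\eps^{-O(1)}$. Hence, for any polynomially many pairs $(\scr T,S)$ specified before stage $i$:
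\begin{itemize}
\item[(C1)] $W_i(\scr T,S)=(1\pm O(\eps))W_{i-1}(\scr T,S)\pm\zeta$;
\item[(C2)] the sets newly spoiled at stage $i$ contribute at most $O(\eps)W_{i-1}(\scr T,S)+\zeta$ to $W_i(\scr T,S)$.
\end{itemize}
Here $\zeta=n^{1/3}$ in general, and $\zeta=n^{-1/2}$ if every member of $\scr T$ still has an uncolored vertex after stage $i$.

\subsection{Relations between $\chi_i$ and $H$}\label{total}
The following hold for $0\leq i\leq t$.
\begin{itemize}
\item[(D1)] If $i<\ell\leq t$ and $f\in G_\ell$, then $W_i(H_\ell,f)\leq1+O(\eps)$.
\item[(D2)] If $f\in G_{t+1}$, then $W_i(H_{t+1},f)=1+o(1)$, and spoiled edges contribute $o(1)$.
\item[(D3)] Let $|S|\leq2k$. The number of fully colored small $j$-sets with all colors in $S$ is $O(n^{k-j})$ for $j<k$, and $O(n^{1/3})$ for $j=k$. For $j<k$, only $O(\eps n^{k-j})$ of them are spoiled.
\item[(D4)] If $i=t$, every $r$-set of colors is carried by $(1-p_{t+1}+o(1))n$ edges of label at most $t$.
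\end{itemize}
\begin{proof}
At every stage apply (C1) and (C2), for all $S$, to the following families and to their currently spoiled subfamilies: each $H_\ell$; all small $j$-sets, for each $j$; and the $r$-subsets of the edges of label at most $t$, counted with multiplicity.

For $f\in G_\ell$ we have $W_0(H_\ell,f)=k!\,|H_\ell|/(p_\ell n^k)$. For the small $j$-sets, $W_0$ is $O(n^{k-j})$ if $j<k$, and $O(1/\eps)$ if $j=k$. For the last family and an $r$-set $S$, it is $(1-p_{t+1}+o(1))n$. Initially $O(\eps n^k)$ small sets are spoiled. As $t$ is bounded, (D1)--(D4) follow by induction, provided that Lemma \ref{round} applies at each stage.

At stage $i$, hypothesis (i) follows from \eqref{mart} and (D1) for $i-1$. Hypothesis (ii) holds because each color has probability $n^{-1+o(1)}$. If $v$ can use two resources $f,f'$ simultaneously, then at least $k$ of its neighbors have colors in $f\cup f'$. By (D3) there are $O(n^{1/3})$ such $v$, which gives (iii).
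\end{proof}

We now repair $\chi_t$. By (D3) with $j=1$, there are $O(\eps n^k)$ failed vertices. Call a patch \textit{good} if its center is at distance more than $10$ from all of them. Erase the colors of the failed vertices and of all vertices within distance $3$ of a pivot. Then give the neighbors of the pivots their colors from \ref{install}. The fully colored edges that are not device edges have distinct images in $G_1\cup\dots\cup G_t$.

Let $F$ consist of the edges containing an uncolored vertex that is neither a pivot nor in a good patch. These edges avoid the pivots and the good patches. The colored neighbors of such a vertex either all retain their colors from $\chi_t$, or are all neighbors of one pivot. In both cases their colors are distinct. The colored part of an edge of $F$ is empty, or a spoiled small set, or corresponds to part of a shell edge. Thus $F$ is $O(\eps)$-spread. By \eqref{typ}, Lemma \ref{greedy} applies with $\omega=p_0^\Delta/2$, and maps $F$ injectively into $G_0$.

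Only the pivots and the good patches remain uncolored, and no color within distance $5$ of a good center has changed. Put $R=G_{t+1}$, and let $F_1$ be the uncovered part of $G'\setminus R$. By \eqref{typ}, (D3) and (D4), $F_1$ is $\theta$-bounded for some $\theta=o(1)$ with $\theta\geq\eps$. The edges meeting good patches number exactly $|R|+|F_1|+E$.

\subsection{Coloring the patches}\label{patches}
Put each good patch independently into a first pool with probability $a\theta$, or into a second pool with probability $a\sigma$, where $a$ is a large constant. By (D3) and the Chernoff bound, we may assume that the pools contain at least $|F_1|$ and $E$ patches, and that their edges are $O(\theta)$-spread and $O(\sigma)$-spread, respectively. We may also assume that they contribute $o(1)$ to each sum in (D2), since a single patch contributes $O(1/n)$.

For each $f\in F_1$, take a different patch of the first pool and color one edge at its center with the colors of $f$. From the second pool take \textit{spare} patches meeting between $E$ and $E+O(1)$ edges in total. All other good patches are \textit{free}. The good patches that are not spare are \textit{active}. They meet $\lambda|R|$ edges that are not fully colored, where $1-O(n^{-k})\leq\lambda\leq1$.

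A \textit{placement} of an active patch colors its remaining vertices so that the newly completed edges have distinct images in $R$, and no new color is repeated within distance two. By \eqref{typ}, a patch with $u$ uncolored vertices has $\Theta(n^u)$ placements. Given a distribution on the placements of each active patch, the \textit{load} of $f\in R$ is the expected number of edges mapped onto $f$.

\begin{lemma}\label{boost}
There are distributions under which every $f\in R$ has load $\lambda$, and each placement of a patch with $u$ uncolored vertices has probability $O(n^{-u})$.
\end{lemma}
\begin{proof}
We adapt the boosting argument of \cite{GKLO}. Start with uniform distributions. Counting vertex by vertex with \eqref{typ} shows that an edge $e$ of a free patch receives the coloring $\phi$ with probability $(1+o(1))w_t(e,\phi)$. The requirement of distinct images removes only an $O(1/n)$ fraction of the extensions, because edges that share a vertex, or that both meet $e$, already have distinct images by consistency. So by (D2) the free patches give load $1+o(1)$. The incomplete edges of the other active patches are $O(\theta)$-spread, and give load $o(1)$. Thus $y(f):=\lambda-\operatorname{load}(f)$ is uniformly $o(1)$, and $\sum_{f\in R}y(f)=0$.

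Let $L$, without added isolated vertices, have $z$ vertices, and put $s=z+2k$. A \textit{move} is a function $a*K-b*K$, where $K$ is a labeled copy of $L$ and $a,b\notin V(K)$ are distinct. The moves inside an $s$-set span all real functions on its $k$-subsets with sum zero. Indeed, let $x$ be orthogonal to all moves. For fixed $a,b$, the function $S\mapsto x(S\cup\{a\})-x(S\cup\{b\})$ on the $r$-sets avoiding $a,b$ sums to zero on every copy of $L$. By averaging, it sums to zero within every $z$-set. The inclusion matrix of $r$-sets in $z$-sets of an $m$-set has rank $\binom mr$ when $r\leq z\leq m-r$ \cite{Go}. So this function vanishes, and $x$ is constant.

Now write
\[
y=\sum_{f,f'\in R}\frac{y(f)}{|R|}\,(1_f-1_{f'}).
\]
For each $f,f'$, \eqref{typ} gives $\Theta(n^{2s-3k})$ choices of an edge $e$ disjoint from $f\cup f'$ and two $s$-cliques of $R$, one containing $f,e$ and the other containing $e,f'$. Average the identity $1_f-1_{f'}=(1_f-1_e)+(1_e-1_{f'})$ over these choices. Over all $f,f'$, a given clique occurs in $O(n^{s-k})$ choices. Hence $y$ is a sum of functions, one on each $s$-clique of $R$, each with sum zero and with values $o(n^{k-s})$. It is therefore a combination of moves whose $z+2$ vertices span cliques of $R$, with coefficients $o(n^{k-z-2})$.

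Take such a move and a free patch with $u$ vertices. There are $\Omega(n^{u-z-1})$ pairs of placements that map the link of the center onto $K$ and differ only in giving the center the color $a$ or $b$. Shifting probability within such a pair changes the loads by a multiple of the move. Divide each coefficient equally among the $\Omega(n^k)$ free patches, and then among these pairs. Each pair receives $o(n^{-u-1})$, and each placement lies in $O(n)$ pairs. So each probability changes by $o(n^{-u})$ and stays positive.
\end{proof}

Apply Lemma \ref{round} to the active patches, with these distributions, resource set $R$, and $\eta=0$. Hypotheses (i) and (ii) are immediate. For (iii), consider edges $e,e'$ of one patch mapped onto given distinct $f,f'$, and let $e$ have $u$ uncolored vertices.
\begin{itemize}
\item Suppose the uncolored parts differ, say $e'$ has an uncolored vertex outside $e$. The probability is $O(n^{-u-1})$, and there are $O(n^u)$ candidates for $e$.
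\item Suppose the uncolored parts coincide. Then $e\cup e'$ contains a colored small set of size $k-u+1$. As patches have radius $3$, this set is either colored by $\chi_t$ or contained in the precolored central edge. By (D3) and the boundedness of $F_1$, there are $O(n^{u-1}+n^{1/3})$ candidates, each of probability $O(n^{-u})$.
\end{itemize}
The total is $O(n^{-2/3})$, as required.

We use two kinds of tests, scaled by a constant. For each $r$-set $S$, count the used resources containing $S$. For each $S$ with $|S|<k$, count the incomplete edges of the patch that already carry $S$. Keep the placements of the patches that did not fail. The first tests show that the uncovered part $F_2$ of $R$ is $O(n^{-c})$-bounded. The second show that the incomplete edges of the failed patches are $O(n^{-c})$-spread.

There are $\Omega(\sigma n^k)$ spare patches, which is more than $|F_2|$. For each $f\in F_2$, color a central edge of a different spare patch with the colors of $f$. The incomplete edges of the spare and failed patches are now $O(\sigma)$-spread, and the colored neighbors of each of their uncolored vertices have distinct colors. Since $\sigma=o(\eps^{k\Delta})$, Lemma \ref{greedy} maps these edges injectively into $X_0$.

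\subsection{Completion of the detachment}\label{finish}
Now only the pivots are uncolored. The edges of $H$ other than the device edges have distinct images, which consist of all of $G'$ and exactly $E$ edges of $X_0$.

Choose states for all devices. Let $U$ consist of the remaining edges of $X_0$ and the half of $X_1$ not covered by the adjusters. By \eqref{count},
\[
|U|=M\binom qk-|A|\equiv0\pmod N.
\]
By (B1), the image of $H$ is $G-U-A$ plus an integer combination of $q$-cliques, and $A$ is itself a sum of $q$-cliques. So \eqref{nec}, \eqref{qdiv} and the divisibility hypothesis give $g_i\mid d_U(S)$ for every $i$-set $S$, whatever the states.

For $i=1,\ldots,k-1$ in turn, we make the degrees in $U$ of all $i$-sets divisible by $N$. Suppose this has been done for smaller sets. If $|T|=j<i$, then
\[
\sum_{S\supseteq T,\ |S|=i}d_U(S)=\binom{k-j}{i-j}d_U(T)\equiv0\pmod N.
\]
Apply Lemma \ref{oct} to $d_U/g_i$ modulo $N/g_i$. It shows that on $i$-sets, $d_U$ is congruent modulo $N$ to $g_i$ times an integer combination of short octahedra. By (A2), $g_i$ is an integer combination of the degrees $d$ for which adjusters were installed. There are $N$ identical adjusters for each such $d$ and each short octahedron, and we may start them all in the same state. By \eqref{adjust}, changing the states of suitably many of them makes $d_U$ vanish modulo $N$ on $i$-sets, without disturbing smaller sets.

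In the end $U$ satisfies the condition of Lemma \ref{omni}. So $U\cup A$ decomposes into members of $\scr Q$, and by its size there are exactly $M$ of them. Set the selectors and transporters for these cliques as in (B2). The image of $H$ is then exactly $G$, and Theorem \ref{main} is proved.\qed

\section{Algorithmic Aspects}\label{algo}
Computing the harmonious chromatic number is NP-hard even for trees of unbounded degree \cite{EM}. For fixed $k$ and $\Delta$, Theorem \ref{harm} determines it within an additive constant from the number of edges. For regular graphs of fixed degree, Theorem \ref{reg} determines it exactly from the order, with finitely many possible exceptions, so it can be computed in polynomial time. We have not estimated the constants, and we make no claim about the time needed to find the colorings.

\end{document}
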